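# Static Control: A Tight √log n Guarantee for Queueing Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an open Jackson network of $n$ stations whose manager controls service rates and external arrival rates at convex costs. The manager trades operating cost against congestion, measured by the mean number of jobs in the network. Optimal control depends on all queue lengths, and we ask how much is lost by fixing the rates in advance.

For every dynamic policy and every $\delta\in(0,1]$, we construct a static policy with at most $1+\delta$ times its operating cost and $O(\sqrt{\log n}/\delta)$ times its congestion. The implied constant does not depend on the routing, the loads, or the cost functions. The order $\sqrt{\log n}$ is the best possible, even for queues in series and even if the static policy may spend any constant multiple of the dynamic operating cost. When the two metrics are added, the worst-case ratio of static to dynamic cost is $(\log n)^{1/2-o(1)}$. The upper bound rests on a square-function inequality that holds in every controlled Jackson network.

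## 1. Introduction

Work often passes through several congested resources whose speeds can be adjusted. A factory can schedule overtime at each work center. A data center can scale the speed of each processor in a pipeline. A service firm can also use prices to regulate how much work enters. In each case shorter queues cost money, and the cost may rise sharply beyond some nominal capacity.

The standard model for such systems is a Jackson network with controlled rates. An optimal policy may adjust each station in response to every queue, so it is hard to compute and to implement. A static policy fixes the arrival rates and runs each station at one speed whenever it has work. It needs no communication, and the best one solves a small convex program.

This paper addresses the following question. *How much can dynamic control gain over static control, in the worst case over all networks and all convex costs?* The guarantees we know for open systems with congestion costs either concern one station or have constants that depend on the cost functions. They leave open whether the gain is bounded by any function of the number of stations, and whether it is bounded by a constant. We answer yes to the first question and no to the second, and we determine the rate of growth.

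Our contributions are as follows.

- Every dynamic policy is matched by a static policy with $1+\delta$ times its operating cost and $O(\sqrt{\log n}/\delta)$ times its congestion. This holds for all routing matrices, including those with feedback, and for all convex costs, including hard capacity limits.

- The factor $\sqrt{\log n}$ is tight. There are lines of $n$ stations in which any static policy, even with $\beta\ge2$ times the operating budget, has $\Omega(\sqrt{\log n}/(\log\beta)^{3/2})$ times the congestion of a dynamic policy.

- For total cost, the best static policy is an $O(\sqrt{\log n})$-approximation. This is tight up to a factor of order $(\log\log n)^{3/2}$.

- We prove a lower bound on the congestion of any policy. Define the *slack* of a station as the relative amount of control applied to it, and order the small slacks as $\sigma_1\le\sigma_2\le\cdots$. Then congestion is at least a constant times $(\sum_r r/\sigma_r^2)^{1/2}$. A static policy with the same slacks holds about $\sum_r1/\sigma_r$ jobs at these stations. The Cauchy–Schwarz inequality between the two expressions produces $\sqrt{\log n}$.

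### 1.1. Literature review

Service-rate control of one queue goes back to Crabill (1972). George and Harrison (2001) compute the optimal policy for general costs, and Ata and Shneorson (2006) add arrival-rate control. For networks, Rosberg et al. (1982) and Weber and Stidham (1987) establish monotonicity properties of optimal policies, and Ata et al. (2023) solve related diffusion control problems numerically. The static problem is a version of the capacity assignment problem of Kleinrock (1964).

Worst-case comparisons of static and dynamic speeds come from the speed-scaling literature. Wierman et al. (2012) show that a single queue with quadratic power cost loses at most a factor of two by using one speed when busy. Vaze and Nair (2020) study networks. Closest to our question is Khanna (2026), who obtains a ratio for static speeds that depends only on the power functions and is at most the golden ratio for quadratic power. That model also optimizes routing, which ours does not. Our guarantee is instead uniform over cost functions, and our lower bound shows that no guarantee in our model can be uniform over both cost functions and network sizes.

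A parallel literature bounds the value of dynamic pricing. For the Erlang loss model, Besbes et al. (2022) average the dynamic rate conditional on availability and apply Jensen's inequality. Step 1 of our upper bound uses this device, with an added safety margin. Elmachtoub and Shi (2026) use it to obtain tight constant guarantees in closed vehicle-sharing networks, which have no congestion cost. Bergquist and Elmachtoub (2023) give simultaneous guarantees on revenue and queue length for a single queue. Our main theorem has the same two-criteria form.

Several other tools we use are classical. Steady-state identities for test functions underlie the bounds of Bertsimas et al. (1994) and Kumar and Kumar (1994). That little control forces long queues is the principle behind the single-queue tradeoff of Berry and Gallager (2002). Our telescoping argument is akin to martingale square-function estimates (Burkholder 1966), and our example has the dyadic structure of Lévy's construction of Brownian motion.

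### 1.2. Organization

Section 2 gives the model and two properties of dynamic policies. Section 3 proves the guarantee, and Section 4 proves the matching lower bound. Section 5 concludes. The appendix contains the proofs of all lemmas.

## 2. Model and Preliminaries

Logarithms are to base two. We write $f\lesssim g$ if $f\le\kappa g$ for an absolute constant $\kappa$.

### 2.1. Control model for a Jackson network

There are $n$ stations, and the index $0$ denotes the exit. A job completing service at station $i$ moves to $j\in\{0,\dots,n\}$ with probability $P_{ij}$. Every job eventually exits, so the $n\times n$ routing matrix $P$ has a nonnegative inverse $G=(I-P)^{-1}$. Let $Q_i(t)$ be the number of jobs at station $i$, and let $|Q|=\sum_iQ_i$. The network starts empty.

A policy chooses external arrival intensities $A_i(t)\ge0$ and service intensities $S_i(t)\ge0$, with $S_i(t)=0$ when station $i$ is empty. These may depend on the whole past. We require only that they be bounded by a constant, which may depend on the policy.

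Operating cost accrues at rate $\sum_i[c_i(S_i)+d_i(A_i)]$. The functions $c_i,d_i:[0,\infty)\to[0,\infty]$ are convex and lower semicontinuous, and $c_i(0)=0$. Infinite values encode capacity limits and arrival rates that cannot be controlled. Under pricing with a concave revenue rate, $d_i$ is the revenue forgone relative to its maximum.

A *static* policy $(a,\mu)$ sets $A_i=a_i$ and $S_i=\mu_i\mathbf 1\{Q_i>0\}$.

### 2.2. Performance metrics

The congestion and operating cost of a policy $\pi$ are

$$
\mathcal L^\pi=\limsup_{t\to\infty}\frac1t\,\mathbb E\int_0^t|Q(s)|\,ds,\qquad
\mathcal C^\pi=\limsup_{t\to\infty}\frac1t\,\mathbb E\int_0^t\sum_i\big[c_i(S_i(s))+d_i(A_i(s))\big]\,ds .
$$

Its total cost is $\mathcal J^\pi=\mathcal L^\pi+\mathcal C^\pi$. Let $\mathcal J^*$ and $\mathcal J^s$ be the infima of total cost over all policies and over static policies, respectively. We assume $\mathcal J^*<\infty$.

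Under a static policy, station $i$ has load $\rho_i=(aG)_i/\mu_i$, with $\rho_i=0$ if it has no traffic. When all loads are below one, the theorem of Jackson (1957) gives

$$
\mathcal L=\sum_i\frac{\rho_i}{1-\rho_i},\qquad \mathcal C=\sum_i\big[\rho_ic_i(\mu_i)+d_i(a_i)\big].\tag{1}
$$

After substituting $\mu_i=(aG)_i/\rho_i$, both expressions are convex in $(a,\rho)$.

For $\beta>1$, let $\Gamma_n(\beta)$ be the infimum of the numbers $\Gamma$ with the following property. In every $n$-station instance, for every policy $\pi$ of finite total cost, some static policy $\pi^s$ satisfies

$$
\mathcal C^{\pi^s}\le\beta\,\mathcal C^\pi\qquad\text{and}\qquad\mathcal L^{\pi^s}\le\Gamma\,\mathcal L^\pi .
$$

Our goal is to determine the order of $\Gamma_n(\beta)$.

### 2.3. Analysis of the dynamic benchmark

Fix a policy $\pi$ of finite total cost. The first lemma summarizes it by a single random vector. Let $e_1,\dots,e_n$ be the unit vectors, and put $e_0=0$.

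**Lemma 1.** *There is a random triple $(Q,A,S)$, with $A,S$ bounded and $S_i=0$ on $\{Q_i=0\}$, such that $\mathbb E|Q|\le\mathcal L^\pi$ and $\mathbb E\sum_i[c_i(S_i)+d_i(A_i)]\le\mathcal C^\pi$. Moreover, $\mathbb E[\mathcal Df]=0$ for every Lipschitz function $f$ on $\mathbb Z_+^n$, where*

$$
\mathcal Df=\sum_iA_i\big[f(Q+e_i)-f(Q)\big]+\sum_iS_i\sum_{j=0}^nP_{ij}\big[f(Q-e_i+e_j)-f(Q)\big].
$$

Write

$$
T=\mathbb E|Q|,\qquad \alpha_i=\mathbb EA_i,\qquad\lambda_i=\mathbb ES_i,\qquad b_i=\mathbb P(Q_i>0).
$$

Linear test functions give $\lambda=\alpha G$. Define $v_i=\mathbb E(A_i-\alpha_i)^+$ and $w=vG$, so that $v\le\alpha$ and $w\le\lambda$. For a station with $\lambda_i>0$, let

$$
u_i=\frac{\mathbb E(S_i-\lambda_i)^+}{\lambda_i}=\frac{\mathbb E(\lambda_i-S_i)^+}{\lambda_i},\qquad \sigma_i=u_i+\frac{w_i}{\lambda_i}.
$$

We call $\sigma_i$ the *slack* of station $i$. Since an empty station does not serve, $u_i\ge1-b_i$.

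A *bottleneck* is a station with $\lambda_i>0$ and $\sigma_i\le1/2$. Relabel the bottlenecks as $1,\dots,n'$, with $\sigma_1\le\dots\le\sigma_{n'}$. Each has $b_i\ge1/2$, so

$$
T\ge\sum_ib_i\ge n'/2.\tag{2}
$$

A bottleneck need not have a long queue, because its work may be held upstream. We therefore count jobs by where they are heading. For a set $B$ of bottlenecks and $i\in B\cup\{0\}$, let $h^B_i(j)$ be the probability that a route started at $j$ first meets $B\cup\{0\}$ at $i$. The starting point counts as a visit. Define the *workloads*

$$
Y^B_i=\sum_jQ_j\,h^B_i(j),\qquad y^B_i=\mathbb EY^B_i .
$$

The workloads sum to $|Q|$, and $y_i^B\ge1/2$ for $i\in B$. The next lemma shows that small slacks force workloads to be large and keep two comparable workloads from moving in proportion.

**Lemma 2.** *Suppose $\sigma_j\le1/N$ for all $j\in B$, and omit the superscript $B$.*

*(a) Every $i\in B$ satisfies $N\le132\,y_i$.*

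*(b) If $i,i'\in B$ are distinct, $y_i\le y_{i'}\le2y_i$, and $N^2\ge10^6y_{i'}$, then*

$$
\mathbb P\left(\left|\frac{Y_i}{y_i}-\frac{Y_{i'}}{y_{i'}}\right|>\frac{N}{200\,y_i}\right)\ge\frac12 .
$$

Part (a) with $B=\{1\}$ shows that all slacks are positive.

## 3. Static Control Guarantee for General Networks

**Theorem 1.** *For every instance, every policy $\pi$ of finite total cost, and every $\delta\in(0,1]$, there is a static policy $\pi^s$ such that*

$$
\mathcal C^{\pi^s}\le(1+\delta)\,\mathcal C^\pi,\qquad
\mathcal L^{\pi^s}\lesssim\frac{\sqrt{\log(2n)}}{\delta}\,\mathcal L^\pi .
$$

*In particular, $\mathcal J^s\lesssim\sqrt{\log(2n)}\,\mathcal J^*$.*

The theorem needs no heavy-traffic scaling, and different stations may operate on arbitrarily different time scales.

To construct $\pi^s$, move each below-average service rate and each above-average arrival rate a fraction $\delta$ of the way to its mean:

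$$
\tilde S_i=S_i+\delta(\lambda_i-S_i)^+,\qquad \tilde A_i=A_i-\delta(A_i-\alpha_i)^+ .
$$

Then set

$$
\mu_i=\mathbb E[\tilde S_i\mid Q_i>0],\qquad a_i=\mathbb E\tilde A_i=\alpha_i-\delta v_i.\tag{3}
$$

The throughput vector is $aG=\lambda-\delta w$. A station with $\lambda_i=0$ receives no traffic, and we set its service rate to zero.

### 3.1. Proof of Theorem 1

Step 1 bounds the operating cost of policy (3) and bounds its congestion in terms of the slacks. Step 2 bounds the slacks in terms of the dynamic congestion $T$.

**Step 1.** If $\lambda_i>0$, then

$$
b_i\mu_i=\lambda_i\big[1+\delta(u_i-1+b_i)\big].
$$

The right side is at least $\lambda_i$, since $u_i\ge1-b_i$. It is also at least $\lambda_i(b_i+\delta u_i)\ge b_i\lambda_i(1+\delta u_i)$. Hence

$$
\rho_i\le b_i,\qquad \rho_i\le\frac{1-\delta w_i/\lambda_i}{1+\delta u_i}<1.\tag{4}
$$

The variable $\tilde S_i$ equals either $S_i$ or $(1-\delta)S_i+\delta\lambda_i$. Convexity and nonnegativity give $c_i(\tilde S_i)\le c_i(S_i)+\delta c_i(\lambda_i)$. By (4) and two applications of Jensen's inequality,

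$$
\rho_ic_i(\mu_i)\le\mathbb E\big[c_i(\tilde S_i)\mathbf 1\{Q_i>0\}\big]\le(1+\delta)\,\mathbb Ec_i(S_i).
$$

Likewise, $d_i(a_i)\le\mathbb Ed_i(\tilde A_i)\le(1+\delta)\mathbb Ed_i(A_i)$. With (1) and Lemma 1, this proves the bound on operating cost.

The second bound in (4) gives $\rho_i/(1-\rho_i)\le1/(\delta\sigma_i)$. If $\sigma_i>1/2$, we use instead

$$
\frac{\rho_i}{1-\rho_i}=\rho_i\Big(1+\frac{\rho_i}{1-\rho_i}\Big)\le\frac{3b_i}{\delta}.
$$

Therefore

$$
\mathcal L^{\pi^s}\le\frac1\delta\Big(3T+\sum_{r=1}^{n'}\frac1{\sigma_r}\Big).\tag{5}
$$

**Step 2.** We prove the square-function inequality

$$
\sum_{r=1}^{n'}\frac{r}{\sigma_r^2}\lesssim T^2.\tag{6}
$$

This suffices. Indeed, $\sum_{r\le n}1/r\le\log(2n)$, so Cauchy–Schwarz and (6) bound the sum in (5) by a constant times $\sqrt{\log(2n)}\,T$.

Assume $n'\ge1$, and let $K$ be the largest integer with $2^K-1\le n'$. Set

$$
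B_k=\{1,\dots,2^k-1\}\quad(0\le k\le K),\qquad M_k=1/\sigma_{2^k-1}\quad(1\le k\le K).
$$

Lemma 2 applies to $B_k$ with $N=M_k$. Grouping the ranks $2^k-1\le r\le2^{k+1}-2$ shows that (6) follows from

$$
\sum_{k=1}^K4^kM_k^2\lesssim T^2.\tag{7}
$$

**Step 2a.** We introduce a potential that is monotone in $k$. Write superscript $k$ for $B_k$, and let $R^k_i=Y^k_i/y^k_i$, which has mean one. The exit index is omitted whenever $y_0^k=0$. Define

$$
\Phi_k=\sum_{i\in B_k\cup\{0\}}y_i^k\,\mathbb E\sqrt{R_i^k}\ \in[0,T].
$$

For $j<k$, the strong Markov property of routes gives $Y^j_l=\sum_iY^k_i\,h^j_l(i)$. Expanding the square below and using $\sum_lh_l^j(i)=1$, we obtain

$$
\Phi_j-\Phi_k=\sum_{l\in B_j\cup\{0\}}\ \sum_{i\in B_k\cup\{0\}}y^k_i\,h^j_l(i)\,\Delta_{il},
\qquad
\Delta_{il}=\mathbb E\,\frac{\big(\sqrt{R^k_i}-\sqrt{R^j_l}\big)^2}{2\sqrt{R^j_l}}.\tag{8}
$$

Only pairs with $h_l^j(i)>0$ appear. For such a pair, $R^j_l=0$ forces $R_i^k=0$, and the fraction is then read as zero. In particular, $\Phi_k$ is nonincreasing in $k$.

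**Step 2b.** For each $k\ge1$, we select many stations with comparable mean workloads. The means sum to $T$, so at least $2^{k-1}$ stations of $B_k$ have $y_i^k\le4T2^{-k}$. Divide these into classes $t=0,1,\dots$, where class $t$ contains those with

$$
\bar y/2<y_i^k\le\bar y,\qquad \bar y=4T\,2^{-k-t}.
$$

Since $\sum_{t\ge0}2^{-t/2}<4$, some class $I$ has $|I|\ge2^{k-3-t/2}$. Fix this class and its values of $t$ and $\bar y$. Put

$$
j=j(k)=k-4-\lceil t/2\rceil,
$$

so that $2^j\le|I|/2$. We split the sum in (7) into three cases.

*Case 1: $j<0$.* Then $t\ge2k-7$, so $\bar y\le2^9T8^{-k}$. Lemma 2(a) gives $M_k\le132\bar y$, and hence $4^kM_k^2\lesssim16^{-k}T^2$. These terms sum to at most a constant times $T^2$.

*Case 2: $M_k^2<10^6\bar y$.* Then $4^kM_k^2\lesssim2^kT$. By (2), $2^K\le n'+1\le4T$, so these terms also sum to at most a constant times $T^2$.

*Case 3: $j\ge0$ and $M_k^2\ge10^6\bar y$.* Fix $l\in B_j\cup\{0\}$ and distinct $i,i'\in I$ with $h^j_l(i),h^j_l(i')>0$. By Lemma 2(b) and Markov's inequality, with probability at least $1/2-3/16\ge1/4$ we have

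$$
|R_i^k-R_{i'}^k|>\frac{M_k}{200\bar y}\qquad\text{and}\qquad R_i^k,\ R_{i'}^k,\ R_l^j\le16.
$$

On this event, $\big|\sqrt{R_i^k}-\sqrt{R_{i'}^k}\big|\ge M_k/(1600\bar y)$. Since $(x-z)^2+(x'-z)^2\ge(x-x')^2/2$, it follows that

$$
\Delta_{il}+\Delta_{i'l}\ge\frac14\cdot\frac1{16}\Big(\frac{M_k}{1600\bar y}\Big)^2\ge2\eta,
\qquad\text{where }\eta=10^{-9}\,\frac{M_k^2}{\bar y^2}.
$$

Thus, for each $l$, at most one $i\in I$ with $h_l^j(i)>0$ has $\Delta_{il}<\eta$. Consequently,

$$
\sum_{i\in I}h_l^j(i)\Delta_{il}\ge\eta\Big(\sum_{i\in I}h_l^j(i)-1\Big).
$$

There are at most $2^j$ values of $l$, so (8) gives

$$
\Phi_j-\Phi_k\ge\frac{\bar y\eta}{2}\big(|I|-2^j\big)\ge\frac{\bar y\eta|I|}{4}\gtrsim\frac{2^{t/2}\,4^kM_k^2}{T}.
$$

Because $k-j\le t/2+5$, we conclude that

$$
4^kM_k^2\lesssim T\,2^{-(k-j)}(\Phi_j-\Phi_k)\le T\sum_{\nu=1}^{k}2^{-(k-\nu)}(\Phi_{\nu-1}-\Phi_\nu).
$$

Summed over $k$, the right side is at most $2T(\Phi_0-\Phi_K)\le2T^2$.

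The three cases prove (7), and hence the congestion bound. Taking $\delta=1$ gives the statement about total cost. ∎

### 3.2. Tightness in $\delta$

Some extra operating cost is necessary, even for one station. Fix the arrival rate at one, and let $c(s)=(s-1/2)^+$ and $M=\lceil\log(1/\delta)\rceil$. Serve at rate $1/2$ when $1\le Q\le M$ and at rate $2$ when $Q>M$. The stationary probability $p_0$ of an empty system is at most $2^{-M}\le\delta$. The operating cost is $(1+p_0)/2$, and the congestion is at most $M+1$.

A static policy with load $\rho$ has operating cost $1-\rho/2$. If this is at most $1+\delta$ times the dynamic cost, then $1-\rho\le3\delta$, and congestion is at least $1/(3\delta)-1$. The factor $1/\delta$ in Theorem 1 is therefore optimal up to a logarithm.

## 4. A Matching Bound for Queues in Series

**Theorem 2.** *Let $n=2^K$ with $K\ge2$. Each of the following statements holds for some line of $n$ stations with uncontrolled Poisson arrivals.*

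*(a) Given $\beta\ge2$, there is a policy $\pi$ of finite total cost such that every static policy $\pi^s$ with $\mathcal C^{\pi^s}\le\beta\,\mathcal C^\pi$ satisfies*

$$
\mathcal L^{\pi^s}\gtrsim\frac{\sqrt{\log n}}{(\log\beta)^{3/2}}\,\mathcal L^\pi .
$$

*(b) The optimal total costs satisfy*

$$
\mathcal J^s\gtrsim\frac{\sqrt{\log n}}{(\log\log n)^{3/2}}\,\mathcal J^* .
$$

Adding stations without traffic extends the bounds to all $n\ge4$. Since $\Gamma_n(\beta)$ is nonincreasing in $\beta$, Theorems 1 and 2 give

$$
\boxed{\ \Gamma_n(\beta)=\Theta\big(\sqrt{\log n}\big)\quad\text{for every fixed }\beta>1.\ }
$$

The line we construct has bottlenecks at about $K$ different scales. A static policy holds a separate stock of jobs for each scale. The dynamic policy spreads one stock evenly along the line and uses it for all scales. The fluctuations it must absorb then add in squares, so a stock of order $\sqrt K$ does the work of a stock of order $K$.

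**Proof of Theorem 2.** Fix an integer $m\ge6$, to be chosen at the end, and put $\varepsilon=1/(4\sqrt{Km})$. Let $N$ be a large integer. In this proof and in Lemmas 3 and 4, the symbols $O,\Omega,\Theta,o$ refer to $N\to\infty$ with $K$ and $m$ fixed. The symbol $\lesssim$ still hides only absolute constants.

*The instance.* Jobs arrive at rate one and visit stations $1,\dots,n$ in order. The *level* $k(i)$ of station $i$ is the largest $k$ such that $2^k$ divides $i$. Set

$$
x_k=2^{k+1}N,\qquad \theta_k=\frac{14m}{\varepsilon x_k},\qquad
c_i(s)=\theta_{k(i)}^{-3}\Big(\big(s-1-2\theta_{k(i)}\big)^+\Big)^2 .
$$

There are $2^{K-k-1}$ stations at each level $k<K$, and one at level $K$. Hence

$$
W:=\sum_i\frac1{\theta_{k(i)}}=\frac{(K+2)\,\varepsilon\,nN}{14m}\ge\frac{\sqrt K}{56\,m^{3/2}}\,nN.\tag{9}
$$

*Static policies.* Finite congestion requires $\mu_i>1$ at every station. Write $\theta=\theta_{k(i)}$. If $\mu_i\le1+3\theta$, the mean queue at station $i$ is $1/(\mu_i-1)\ge1/(3\theta)$. Otherwise, since $c_i(s)/s$ is nondecreasing, its operating cost is

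$$
\frac{c_i(\mu_i)}{\mu_i}\ge\frac{1}{\theta(1+3\theta)}\ge\frac1{3\theta}
$$

for large $N$. Thus every static policy satisfies

$$
\mathcal L^{\pi^s}+\mathcal C^{\pi^s}\ge W/3.\tag{10}
$$

*The dynamic policy.* Let $i^\pm=i\pm2^{k(i)}$. Define the stocks just upstream and just downstream of station $i$ by

$$
U_i=\sum_{i^-<j\le i}Q_j,\qquad V_i=\sum_{i<j\le i^+}Q_j\quad(i<n),\qquad V_n=2nN-U_n .
$$

Let

$$
X_i=U_i+V_i,\qquad z_i=\frac{U_i-V_i}{\varepsilon X_i},\qquad \xi_i=\frac{z_i}{1-z_i^2}.
$$

The policy alternates between two modes.

The *regulation mode* starts at $Q=(N,\dots,N)$, where every $z_i$ is zero. It ends at the first time $\tau$ at which $1-z_i^2<N^{-1/4}$ for some $i$. In this mode, station $i$ serves at rate

$$
s_i=\frac{V_i\,s_{i^-}+U_i\,s_{i^+}}{X_i}+\gamma_i,\qquad \gamma_i=\frac{7m\,\xi_i}{\varepsilon X_i},\tag{11}
$$

where $s_0=s_{2n}=1$. Any other index $i^\pm$ is a station of higher level than $i$, so (11) defines the rates from the top level down. The first term follows the speeds at the two ends of the block, and the second pushes $z_i$ toward zero.

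In the *reset mode*, the first station holding more than $N$ jobs serves at rate $2n$, and all others idle. If there is no such station, all idle. This mode ends when $Q=(N,\dots,N)$. The policy begins in reset mode.

**Lemma 3.** *For large $N$, throughout the regulation mode all queues are nonempty, $|Q|\le(1+\varepsilon)nN$, and all rates lie in $[1/2,2]$. The mean duration $\mathbb E\tau$ is finite and is $\Omega(N^{7/2})$. Moreover,*

$$
\frac1{\mathbb E\tau}\,\mathbb E\int_0^\tau\sum_ic_i(s_i)\,dt\lesssim(2/3)^m\,W .
$$

**Lemma 4.** *A reset started with $O(N)$ jobs has expected duration $O(N)$, expected integral of $|Q|$ equal to $O(N^2)$, and expected operating cost $O(N^4)$.*

The policy regenerates at the start of each regulation mode. By the renewal-reward theorem, resets contribute $O(N^4/N^{7/2})=o(N)$ to either metric. Since $W=\Theta(N)$, there is an absolute constant $\kappa$ such that, for large $N$,

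$$
\mathcal L^\pi\le2nN,\qquad \mathcal C^\pi\le\kappa\,(2/3)^m\,W.\tag{12}
$$

For part (a), take the least $m\ge6$ with $\beta\kappa(2/3)^m\le1/6$, so that $m\lesssim\log\beta$. By (10), any static policy within the budget has $\mathcal L^{\pi^s}\ge W/6$. The claim follows from (9) and (12).

For part (b), take the least $m\ge6$ with $(2/3)^m\le1/K$, so that $m\lesssim\log K$. Then (9), (10) and (12) give

$$
\frac{\mathcal J^*}{\mathcal J^s}\le3\Big(\frac{112\,m^{3/2}}{\sqrt K}+\frac\kappa K\Big)\lesssim\frac{(\log K)^{3/2}}{\sqrt K}.\qquad∎
$$

## 5. Conclusion

With any fixed proportional increase in operating budget, static control of an $n$-station Jackson network loses a factor of order $\sqrt{\log n}$ in congestion in the worst case. The advantage of dynamic control is thus unbounded, but it grows very slowly. Queues in series already attain the worst order, so feedback and branching add at most a constant factor.

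Two quantitative gaps remain. For total cost, our bounds agree on the exponent $1/2$ but differ by a factor of order $(\log\log n)^{3/2}$. Also, the absolute constant in Theorem 1 is large, so the theorem identifies a rate of growth and not a practical numerical ratio. General service times and controlled routing are natural next models to study.

## Appendix. Additional proofs

### Proof of Lemma 1

Sample the state and the rates at a uniformly random time in $[0,t]$. The rates are bounded and $\mathcal L^\pi<\infty$, so these laws are tight as $t\to\infty$. Let $(Q,A,S)$ have a subsequential limit law. The constraint that $S_i=0$ when $Q_i=0$ defines a closed set, so it holds in the limit. The two cost bounds follow from nonnegativity and lower semicontinuity.

For bounded $f$, the process $f(Q(t))-\int_0^t\mathcal Df\,ds$ is a martingale. The time average of $\mathbb E[\mathcal Df]$ therefore tends to zero. Since $\mathcal Df$ is a bounded continuous function of the state and rates, $\mathbb E[\mathcal Df]=0$ under the limit law.

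For Lipschitz $f$, truncate its values to $[-M,M]$ and let $M\to\infty$. Truncation does not enlarge increments, so dominated convergence applies. ∎

### Proof of Lemma 2

*Reduction to the stations in $B$.* Given $(Q,A,S)$, route every job independently until it meets $B\cup\{0\}$. For $i\in B$, let $X_i$ be the number that stop at $i$. Then $\mathbb E[X_i\mid Q]=Y_i$. For $j\in B$ and $l\in B\cup\{0\}$, put

$$
p_{jl}=\sum_{k=0}^nP_{jk}h_l(k),\qquad \hat A_l=\sum_{k=1}^nA_kh_l(k).
$$

Let $F$ be Lipschitz on $\mathbb Z^B$, and apply Lemma 1 to the Lipschitz function $f(q)=\mathbb E[F(X)\mid Q=q]$, where $X$ is generated from $q$ as above. Service at a station $j\notin B$ contributes nothing, because $\sum_kP_{jk}h_l(k)=h_l(j)$. We obtain

$$
\mathbb E\Big[\sum_{l\in B}\hat A_l\big(F(X+e_l)-F(X)\big)+\sum_{j\in B}S_j\sum_{l\in B\cup\{0\}}p_{jl}\big(F(X-e_j+e_l)-F(X)\big)\Big]=0.\tag{13}
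$$

*The drifts are small.* In (13), the drift of $X_i$ is

$$
D_i=\hat A_i+\sum_{j\in B\setminus\{i\}}S_jp_{ji}-(1-p_{ii})S_i .
$$

It has mean zero. Let $\ell_i=(1-p_{ii})\lambda_i$, which is positive because routes are transient.

The vector $(I-P)h_i$ vanishes outside $B$ and has entries $\mathbf 1\{j=i\}-p_{ji}$ for $j\in B$. Hence, for any row vector $x$,

$$
(1-p_{ii})(xG)_i=\sum_kx_kh_i(k)+\sum_{j\in B\setminus\{i\}}(xG)_j\,p_{ji}.
$$

Taking $x=\alpha$ gives $\sum_{j\in B\setminus\{i\}}\lambda_jp_{ji}\le\ell_i$. Taking $x=v$ gives $\sum_kv_kh_i(k)\le\ell_iw_i/\lambda_i$. Centering every rate in $D_i$ at its mean, we find

$$
\mathbb E|D_i|\le2\sum_kv_kh_i(k)+2\sum_{j\in B\setminus\{i\}}\lambda_ju_jp_{ji}+2\ell_iu_i
\le2\ell_i\sigma_i+\frac{2\ell_i}{N}\le\frac{4\ell_i}N.\tag{14}
$$

*Small drift prevents concentration.* Let $Z=X_i-\zeta X_{i'}$ with $i'\ne i$ and $\zeta\in[1/2,1]$. We also allow $\zeta=0$, in which case all terms involving $i'$ are absent. Fix $r\ge0$, and let $E=\{|Z|\le r\}$.

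Let $\varphi$ be a convex function whose derivative at $z$ is $z$ truncated to $[-r-1,r+1]$. The remainder $\varphi(z+t)-\varphi(z)-t\varphi'(z)$ is always nonnegative. When $|z|\le r$, it is at least $\min(t^2,1)/2$.

A move from $i$ to another index changes $Z$ by at least $1$ in absolute value. A move from $i'$ to another index changes it by at least $\zeta$. Applying (13) to $F=\varphi(Z)$ and using (14) yields

$$
\frac12\,\mathbb E\Big[\mathbf 1_E\big((1-p_{ii})S_i+\zeta^2(1-p_{i'i'})S_{i'}\big)\Big]\le\frac{4(r+1)(\ell_i+\zeta\ell_{i'})}{N}.
$$

For $j\in B$, we have $\mathbb E[\mathbf 1_ES_j]\ge\lambda_j(\mathbb P(E)-u_j)\ge\lambda_j(\mathbb P(E)-1/N)$. Also, $\zeta\le2\zeta^2$. Therefore

$$
\mathbb P(|Z|\le r)\le\frac{16r+17}{N}.\tag{15}
$$

*Part (a).* Take $\zeta=0$ and $r=2y_i$. By Markov's inequality, the left side of (15) is at least $1/2$. Thus $N\le64y_i+34\le132y_i$, since $y_i\ge1/2$.

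*Part (b).* Take $\zeta=y_i/y_{i'}$, and let

$$
\bar Z=\mathbb E[Z\mid Q]=y_i\Big(\frac{Y_i}{y_i}-\frac{Y_{i'}}{y_{i'}}\Big).
$$

Given $Q$, the variable $Z$ is a sum of independent terms with values in $\{1,-\zeta,0\}$. Hence $\mathbb E(Z-\bar Z)^2\le y_i+\zeta^2y_{i'}\le2y_{i'}$. Chebyshev's inequality gives $\mathbb P(|Z-\bar Z|>N/200)\le0.08$.

The hypothesis implies $N>700$, so (15) gives $\mathbb P(|Z|\le N/100)\le0.19$. It follows that $\mathbb P(|\bar Z|\le N/200)\le0.27<1/2$. ∎

### Proof of Lemma 3

*Block sizes.* Arrange the stations in a tree rooted at $n$. The children of a station $i$ of level $k\ge1$ are $i\pm2^{k-1}$, except that the root has only the child $n/2$. The values of $X$ at the left and right child are

$$
U_i=\tfrac12X_i(1+\varepsilon z_i),\qquad V_i=\tfrac12X_i(1-\varepsilon z_i).\tag{16}
$$

During regulation, $|z_i|<1$ for all $i$, and $X_n=2nN$. So every $X_i$, $U_i$ and $V_i$ is $\Theta(N)$. Every queue length equals $U_i$ or $V_i$ for some odd $i$, so all queues are nonempty. Also $|Q|=U_n\le(1+\varepsilon)nN$. Since $|\xi_i|\le N^{1/4}$, formula (11) gives $s_i=1+O(N^{-3/4})$.

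There are finitely many regulation states, and a long enough run of arrivals leaves them. Hence $\mathbb E\tau<\infty$. We write $\langle F\rangle=\mathbb E\int_0^\tau F\,dt\,/\,\mathbb E\tau$.

Let $r_i=x_{k(i)}/X_i$, so that $r_n=1$. By (16), the children of $i$ have values $r_i/(1\pm\varepsilon z_i)$. For $p\ge2$ and $|t|\le1/4$,

$$
(1+t)^{-p}+(1-t)^{-p}=2(1-t^2)^{-p/2}\cosh(p\operatorname{artanh}t)\le2e^{p^2t^2}.
$$

By induction down the tree, every regulation state satisfies

$$
\sum_{i:\,k(i)=k}r_i^p\le2^{K-k}e^{Kp^2\varepsilon^2}=2^{K-k}e^{p^2/(16m)}.
$$

Take $p=2$ and $p=m$, and use $r^2\mathbf 1\{r>2\}\le2^{2-m}r^m$. This gives

$$
\sum_{i:\,k(i)=k}r_i^2\le2\cdot2^{K-k},\qquad \sum_{i:\,k(i)=k}r_i^2\,\mathbf 1\{r_i>2\}\le4\,(2/3)^m\,2^{K-k}.\tag{17}
$$

*A drift inequality.* Fix a station $i<n$ and omit its subscript from $U,V,X,z,\xi,\gamma$. Only three transitions change $z$: service at $i^-$ (an arrival if $i^-=0$), service at $i$, and service at $i^+$. The respective changes are

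$$
\frac{2V}{\varepsilon X(X+1)},\qquad-\frac2{\varepsilon X},\qquad\frac{2U}{\varepsilon X(X-1)}.
$$

By (11), the drift of $z$ is $2(-\gamma+\chi)/(\varepsilon X)$, where

$$
\chi=\frac{s_{i^+}U}{X(X-1)}-\frac{s_{i^-}V}{X(X+1)}.
$$

Since $U,V\le5X/8$, we have $|\chi|\le1/X$ for large $N$. The sum of rates times squared changes is at most $(8+o(1))/(\varepsilon X)^2$. For $i=n$, arrivals and departures change $z$ by $\pm2/(\varepsilon X)$, and the same conclusions hold with $\chi=0$.

Let $g(z)=(1-z^2)^{-m}=(1+z\xi)^m$. Since $0\le z\xi\le\xi^2$ and $m\ge6$,

$$
1\le g\le e^{m\xi^2},\qquad g'=2m\xi g,\qquad 0<g''\le(2m+5m^2\xi^2)\,g .
$$

Jumps of $z$ are $O(1/N)$, whereas $1-z^2\ge N^{-1/4}$ before $\tau$. So $|z|<1$ also holds at time $\tau$. Moreover, $g''(z)=2m(1+(2m+1)z^2)(1-z^2)^{-m-2}$ varies by a factor $1+o(1)$ over any jump. Taylor's theorem gives, for large $N$,

$$
(\varepsilon X)^2\,\mathcal Dg\le-14m\xi g'+|g'|+5g''\le m\,(11-2m\xi^2)\,g,
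$$

where the last step uses $|g'|\le(1+m^2\xi^2)g$. Treating the cases $m\xi^2\ge11$ and $m\xi^2<11$ separately, we obtain

$$
\mathcal Dg(z_i)\le\frac{m\,r_i^2}{(\varepsilon x_{k(i)})^2}\Big(11e^{11}-m\,\xi_i^2\,g(z_i)\Big).\tag{18}
$$

Apply Dynkin's formula on $[0,\tau]$. Every $g(z_i)$ starts at its minimum value $1$, and at time $\tau$ one of them exceeds $N^{m/4}$. Summing (18) over $i$ gives $N^{m/4}-1\le O(N^{-2})\,\mathbb E\tau$. Hence $\mathbb E\tau=\Omega(N^{7/2})$.

For a single $i$, the same formula gives $\langle\xi_i^2r_i^2g(z_i)\rangle\lesssim\langle r_i^2\rangle$. If $|\xi_i|>1$, then $|z_i|>1/2$ and $g(z_i)>(3/2)^m$. Therefore

$$
\big\langle\xi_i^2r_i^2\,\mathbf 1\{|\xi_i|>1\}\big\rangle\lesssim(2/3)^m\langle r_i^2\rangle.\tag{19}
$$

*Operating cost.* For a station of level $k$, we have $|\gamma_i|=\theta_k|\xi_i|r_i/2$. Thus $\eta_i=(|\gamma_i|-\theta_k)^+$ satisfies

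$$
\eta_i^2\le\theta_k^2\big(\xi_i^2r_i^2\,\mathbf 1\{|\xi_i|>1\}+r_i^2\,\mathbf 1\{r_i>2\}\big).
$$

By (17) and (19),

$$
\sum_{i:\,k(i)=k}\langle\eta_i^2\rangle\lesssim(2/3)^m\,\theta_k^2\,2^{K-k}.\tag{20}
$$

Let $\omega_i=(s_i-1-2\theta_{k(i)})^+$, and put $\omega_0=\omega_{2n}=0$. Since $2\theta_{k+1}=\theta_k$, we have $s_{i^\pm}\le1+\theta_{k(i)}+\omega_{i^\pm}$. Formula (11) then gives

$$
\omega_i\le\max(\omega_{i^-},\omega_{i^+})+\eta_i .
$$

Any station among $i^-$ and $i^+$ is an ancestor of $i$. By induction, $\omega_i\le\sum_j\eta_j$, where $j$ runs over $i$ and its ancestors. There is one such $j$ at each level from $k(i)$ to $K$, so Cauchy–Schwarz gives

$$
\omega_i^2\le3\sum_j(3/2)^{k(j)-k(i)}\,\eta_j^2 .
$$

A station of level $\nu$ has at most $2^{\nu-k}$ descendants at level $k$, and $\theta_\nu=2^{k-\nu}\theta_k$. Using (20),

$$
\sum_{i:\,k(i)=k}\langle\omega_i^2\rangle\lesssim(2/3)^m\,\theta_k^2\,2^{K-k}\sum_{\nu\ge k}(3/8)^{\nu-k}\lesssim(2/3)^m\,\theta_k^2\,2^{K-k}.
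$$

Finally, $c_i(s_i)=\theta_{k(i)}^{-3}\omega_i^2$ and $\sum_k2^{K-k}/\theta_k\le2W$. Summing over levels proves the cost bound. ∎

### Proof of Lemma 4

Let $\Psi=\sum_i(n-i+1)(Q_i-N)^+$. While $\Psi>0$, services occur at rate $2n$ and lower $\Psi$ by between $1$ and $n$. Arrivals occur at rate one and raise it by at most $n$. Thus

$$
\mathcal D\Psi\le-n,\qquad \mathcal D\Psi^2\le-2n\Psi+O(1).
$$

By Dynkin's formula, a stretch with $\Psi>0$ that starts from the value $\psi$ has mean length $O(\psi)$. The mean integral of $\Psi$ over the stretch is $O(\psi^2)$. The initial stretch, if there is one, has $\psi=O(N)$.

The deficit $\sum_i(N-Q_i)^+$ is at most $nN$ and never increases. Suppose $\Psi=0$ and the deficit is positive, and let $j$ be the first station with $Q_j<N$. The next arrival comes after mean time one. If $j=1$, that arrival lowers the deficit. Otherwise it starts a stretch with $\psi=n$. The stations before $j$ hold exactly $N$ jobs both before this arrival and at the end of the stretch. Hence a job has entered station $j$, and the deficit has fallen.

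The reset therefore ends after at most $nN$ such rounds. Each round has mean length $O(1)$ and mean integral of $\Psi$ equal to $O(1)$. Since $|Q|\le nN+\Psi$, the bounds on duration and on the integral of $|Q|$ follow. The operating cost rate is at most $\max_ic_i(2n)=O(N^3)$, which gives the last bound. ∎
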